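\documentclass{amsart}
\usepackage{amssymb,booktabs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ls}{\mathcal{L}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Defective Segre-Veronese embeddings of $(\pp^1)^r$]
{A short proof of the classification of defective
Segre-Veronese embeddings of $(\pp^1)^r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Laface and Postinghel
on the secant varieties of Segre-Veronese embeddings of $(\pp^1)^r$.
The proof starts from polynomials in one variable, includes the Segre
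case, and uses no computer.
\end{abstract}
\maketitle

\section*{Introduction}

General double points are expected to impose as many conditions as
possible on a complete linear system. The exceptions on projective
space were classified by Alexander and Hirschowitz~\cite{AH}. Those on
$(\pp^1)^r$ were classified by Laface and Postinghel~\cite{LP}, after
the cases $r\leq3$ had been settled in~\cite{CGG1,CGG3,BD}.

The induction of~\cite{LP} rests on two inputs. One is a computer
verification of a list of initial multi-degrees. The other is the
theorem of Catalisano, Geramita and Gimigliano~\cite{CGG4} on
multi-degree $(1,\dots,1)$. In that multi-degree an even number of
points can be split evenly between two copies of
$(\pp^1)^{r-1}$, see~\cite{CGG2}, whereas the odd case takes a long
sequence of specializations. More recently Ballico~\cite{Ba} gave a
general criterion for adding a factor $\pp^1$ of degree at least two.
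It has a numerical hypothesis and does not cover the Segre case.

In this paper we prove the whole classification without either input.
We expand a polynomial in its last few variables and degenerate the
points, so that they impose general double and simple points on each
coefficient separately. The main step is Proposition~\ref{square},
which removes \emph{two} factors of degree one at a time. There are then
four coefficients, and a point can be distributed among them in enough
ways to overcome the parity obstruction. What is left of the odd case
is to write one integer as a non-negative combination of $r-2$ and
$r-3$.

The tools are adapted from earlier work, and we prove them in the form
we need. Lemma~\ref{horace} is a case of the differential Horace
lemma~\cite{AH}. Lemma~\ref{layers} is a relative version of the toric
and tropical degenerations of~\cite{SS,Dr,LMR}. Lemma~\ref{one} is the
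splitting argument of~\cite{CGG2,AOP}. Proposition~\ref{higher} is a
variant of~\cite[Theorem~2]{Ba} and follows its strategy, which is also
close to the double degeneration of~\cite{LP}. As far as we know,
Proposition~\ref{square} is new.

Sections 1 and 2 fix the notation and state the theorem. The two
degenerations are constructed in Section 3 and turned into inductive
steps in Section 4. Section 5 carries out the induction, and Section 6
exhibits the special systems.

\section{Notation}

We work over $\cc$ and write $x^+:=\max\{x,0\}$. Let
$\bd=(d_1,\dots,d_r)$ be a vector of positive integers. We identify the
sections of $\mathcal O(\bd)$ on $(\pp^1)^r$ with the polynomials of
degree at most $d_i$ in the $i$-th variable. They form a space of
dimension $N(\bd):=\prod(d_i+1)$. Let $h(\bd;n)$ be the dimension of
the subspace of those which are singular, that is, vanish together with
their differential, at $n$ general points. By semicontinuity this is
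the minimum over all positions of the points. Put
\[
 \chi(\bd;n):=N(\bd)-(r+1)n .
\]
The corresponding linear system $\ls_\bd(2^n)$ has dimension $h-1$ and
virtual dimension $\chi-1$. We always have $h\geq\chi^+$, and the system
is \emph{special} if $h>\chi^+$. We use three standard facts.

\begin{enumerate}
\item[(A)] Let $W$ be a finite-dimensional space of polynomials and
$W'$ the subspace vanishing on an irreducible variety $H$. The subspace
of $W$ vanishing at $b$ general points of $H$ has dimension
$\max\{\dim W-b,\dim W'\}$. Indeed, each point lowers the dimension
until $W'$ is reached.
\item[(B)] Independent conditions stay independent when some are
removed. Thus the equality $h=\chi$ passes from $n$ to any smaller
number of points.
\item[(C)] $h(\bd;n+1)\leq(h(\bd;n)-2)^+$. Indeed, the quotient of two
independent polynomials has non-zero differential at a general point,
so no member of their pencil is singular there.
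\end{enumerate}
By (A), imposing $a$ double and $b$ simple general points leaves a space
of dimension
\[
 h(\bd;a,b):=(h(\bd;a)-b)^+ .
\]

\section{The classification theorem}

\begin{theorem}[Laface--Postinghel]\label{main}
Up to the order of the degrees, the special systems $\ls_\bd(2^n)$ are
exactly the following, where $k\geq1$.
\begin{center}
\begin{tabular}{c|c|c|r|c}
$r$ & $\bd$ & $n$ & $\chi$ & $h$\\
\midrule
$2$ & $(2,2k)$ & $2k+1$ & $0$ & $1$\\
$3$ & $(1,1,2k)$ & $2k+1$ & $0$ & $1$\\
$3$ & $(2,2,2)$ & $7$ & $-1$ & $1$\\
$4$ & $(1,1,1,1)$ & $3$ & $1$ & $2$
\end{tabular}
\end{center}
\end{theorem}

We call a multi-degree \emph{exceptional} if, up to order, it occurs in
this table.

Let $X\subseteq\pp^{N(\bd)-1}$ be the image of $(\pp^1)^r$ under
$|\mathcal O(\bd)|$. By Terracini's lemma, the tangent space to the
$n$-secant variety of $X$ at a general point is spanned by $n$ general
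tangent spaces of $X$. This variety therefore has dimension
$N(\bd)-1-h(\bd;n)$, and Theorem~\ref{main} is equivalent to the next
statement.

\begin{theorem}
The $n$-secant variety of $X$ has dimension $\min\{(r+1)n,N(\bd)\}-1$,
except in the cases of the table, where its dimension is one less.
\end{theorem}

\section{Two degenerations}

In both constructions we write the singularity conditions as linear
equations whose coefficients are polynomials in a parameter $\eps$. The
dimension of the solution space at $\eps=0$ bounds from above its
dimension at a general $\eps$.

\subsection{Degeneration along one factor}\label{onefactor}
Fix a multi-degree $\be$ with $r-1$ entries and put $M:=N(\be)$.
Consider the polynomials $F(y,t)$ of multi-degree $(\be,d)$ which are
singular at $n$ general points of $\cc^{r-1}\times\cc$, and whose
restriction $F(y,0)$ is singular at $l$ general points of $\cc^{r-1}$.
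Let $h_d(n,l)$ be the dimension of this space, with $h_{-1}:=0$, and put
\[
 \chi_d(n,l):=(d+1)M-(r+1)n-rl .
\]
Thus $h_d\geq\chi_d^+$ and $h_0(n,l)=h(\be;n+l)$. For $d\geq1$ we have
$h_d(n,0)=h((\be,d);n)$.

\begin{lemma}\label{horace}
Let $d\geq1$ and $n=(a-l)+b+m$, with $a\geq l$ and $b,m\geq0$. Then
\[
 h_d(n,l)\leq h(\be;a,b)+
 \max\{\,h_{d-1}(m,b)-(a-l),\ h_{d-2}(m,0)\,\}.
\]
\end{lemma}

\begin{proof}
Write $F=\eps^3f(y)+tG(y,t)$. The conditions on $F(y,0)$ make $f$
singular at $l$ points. Give the $n$ points general $y$-coordinates and
the following $t$-coordinates.
\begin{itemize}
\item For $a-l$ points take $t=0$. The conditions say that $f$ is
singular at $y$ and that $G(y,0)=0$.
\item For $b$ points take $t=\eps^2$. The conditions
\[
 \eps^{-2}F=0,\qquad \eps^{-2}d_yF=0,\qquad
 \eps^{-3}(F-t\,\partial_tF)=0
\]
tend to $G(y,0)=0$, $d_yG(y,0)=0$ and $f(y)=0$.
\item For $m$ points take $t$ general and independent of $\eps$. In the
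limit $G$ is singular at $(y,t)$.
\end{itemize}
At $\eps=0$ the conditions on $f$ and on $G$ are separate. Those on $f$
leave dimension $h(\be;a,b)$. The polynomial $G$ lies in a space of
dimension $h_{d-1}(m,b)$ and must vanish at $a-l$ further general points
of $\{t=0\}$. The multiples of $t$ in that space form a subspace of
dimension $h_{d-2}(m,0)$, so (A) gives the result.
\end{proof}

\subsection{Degeneration along several factors}
Let $\bd=(\be,\bff)$, where $\be$ has $s\geq1$ entries and $\bff$ has
$q\geq2$ entries. Let $P\subset\zz^q$ be the set of lattice points of
the box with opposite corners $0$ and $\bff$, and fix a \emph{weight}
$\phi\colon P\to\qq$.

A \emph{pointed simplex} $(p_0|p_1,\dots,p_q)$ consists of $q+1$ affinely
independent points of $P$, of which $p_0$ is called the \emph{apex}. It
is \emph{admissible} if there is a rational linear function $\lambda$
such that $\psi:=\phi+\lambda$ satisfies
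\begin{equation}\label{adm}
 \psi(p_0)<\psi(p_i)<\psi(p)
 \quad\text{for $1\leq i\leq q$ and $p\in P\setminus\{p_0,\dots,p_q\}$.}
\end{equation}

\begin{lemma}\label{layers}
Take $n$ pointed simplices, with repetitions allowed, all admissible for
the same weight. Suppose that $p\in P$ occurs $a_p$ times as the apex
and $b_p$ times as another vertex. Then
\[
 h(\bd;n)\leq\sum_{p\in P}h(\be;a_p,b_p).
\]
\end{lemma}

\begin{proof}
After a common rescaling, $\phi$ and all the functions $\lambda$ are
integral. Write $F=\sum_{p\in P}\eps^{\phi(p)}F_p(y)z^p$, with $F_p$ of
multi-degree $\be$. To each simplex attach its own point $(y,z)$, where
$y$ is general and $z$ is defined by $z^p=\eps^{\lambda(p)}$. Using the
derivations $z_i\partial_{z_i}$, we see that $F$ is singular there if
and only if
\[
 \sum_p\eps^{\psi(p)}dF_p(y)=0
 \quad\text{and}\quad
 \sum_p\ell(p)\,\eps^{\psi(p)}F_p(y)=0
 \ \text{ for every affine function $\ell$.}
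\]
Divide the first equation by $\eps^{\psi(p_0)}$. In the second let
$\ell$ run through the basis $\ell_0,\dots,\ell_q$ with
$\ell_i(p_j)=\delta_{ij}$, and divide by $\eps^{\psi(p_i)}$.
By~\eqref{adm} the limit equations are
\[
 dF_{p_0}(y)=0,\qquad F_{p_0}(y)=\dots=F_{p_q}(y)=0.
\]
So each $F_p$ is subject to $a_p$ double and $b_p$ simple general
points.
\end{proof}

Call a simplex a \emph{cell} if some $\phi+\lambda$ attains its minimum
on $P$ exactly at its vertices. A cell is admissible with any apex:
subtract from $\phi+\lambda$ a small positive multiple of $\ell_0$.

The \emph{corner weight} equals $1$ at $0$ and at $\bff$, and vanishes
elsewhere. For this weight each of these two corners forms a cell with
its $q$ neighbours, as one sees by taking for $\lambda$ plus or minus
the sum of the coordinates. In examples we write the points of $P$ as
strings of digits and denote the coordinates by $\xi_1,\dots,\xi_q$.

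\section{The dimension of the limit systems}

In this section $r\geq2$, and Theorem~\ref{main} is assumed for fewer
than $r$ factors. If $\be$ has $s<r$ entries and $M=N(\be)$, then
\begin{equation}\label{length}
 h(\be;a,b)=\bigl(M-(s+1)a-b\bigr)^+
\end{equation}
unless $(\be;a)$ is in the table and $b<h(\be;a)$. Thus \eqref{length}
can fail only if $\be$ is exceptional, $a\geq3$ and $b\leq1$. For $b=1$
it can fail only if $\be=(1,1,1,1)$. We call $(s+1)a+b$ the
\emph{length} of the pair $(a,b)$.

\subsection{Adding one factor}
We use the notation of Section~\ref{onefactor}.

\begin{lemma}\label{one}
Let $0\leq l\leq\min\{n,r-1\}$ and $\chi:=\chi_1(n,l)$. If $\be$ is
exceptional, assume that $l=0$ or $n\geq l+4$. Then either
$h_1(n,l)=\chi^+$, or
\[
 |\chi|\leq r-3
 \quad\text{and}\quad
 h_1(n,l)\leq\frac{\chi+r-1}{2}\leq r-2 .
\]
If $l=0$ and $n$ is even, the first alternative holds.
\end{lemma}

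\begin{proof}
Apply Lemma~\ref{horace} with $a=\lfloor(n+l)/2\rfloor$,
$b=\lceil(n+l)/2\rceil$ and $m=0$:
\[
 h_1(n,l)\leq h(\be;a,b)+h(\be;b,a-l).
\]
Formula~\eqref{length} applies to both terms. Indeed $b\geq a$, and for
exceptional $\be$ the hypothesis gives $a-l\geq2$ whenever $b\geq3$.
Hence $h_1(n,l)\leq\alpha^++\beta^+$, where $\alpha=M-ra-b$ and
$\beta=M-rb-a+l$. We have
\[
 \alpha+\beta=\chi,\qquad
 |\alpha-\beta|=|l-(r-1)(b-a)|\leq r-1.
\]
If $h_1(n,l)>\chi^+$, one of the integers $\alpha,\beta$ is positive and
the other is negative, and the stated inequalities follow. If $l=0$ and
$n$ is even, then $\alpha=\beta$.
\end{proof}

\begin{proposition}\label{higher}
Assume that $\be$ is not exceptional. Write $M=ra+b$ with $0\leq b<r$,
and suppose that
\begin{equation}\label{room}
 c:=a-b\geq\max\{1,r-2\}.
\end{equation}
Then $h_d(n,l)=\chi_d(n,l)^+$ for all $d\geq2$, $n\geq0$ and
$l\in\{0,b\}$, except possibly when $\be=(2a)$ and $(d,n,l)=(2,2a+1,0)$.
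In that case $\chi_d(n,l)=0$ and $h_d(n,l)\leq1$.
\end{proposition}

\begin{proof}
We use induction on $d$. Put $m:=n-(a-l)-b$ and $\chi:=\chi_d(n,l)$.
Then
\begin{gather*}
 \chi=(d-2)M+(r-2)c+l+(r+1)(a-m),\\
 \chi_{d-1}(m,b)=\chi+a-l,\qquad
 \chi_{d-2}(m,0)=\chi-l-(r-1)c.
\end{gather*}
For $m=b$ we have $\chi>0$, so by (B) we may assume $m\geq b$. Since
$h(\be;a,b)=0$, it remains to bound by $\chi^+$ the two terms of the
maximum in Lemma~\ref{horace}.

For the first term we have $h_{d-1}(m,b)\leq\max\{\chi+a-l,\,r-2\}$.
This follows from Lemma~\ref{one} if $d=2$, and by induction if
$d\geq3$, as the possible exception has $l\neq b$. Since
$a-l\geq c\geq r-2$, the first term is at most $\chi^+$.

For the second term, if $d\geq3$, Lemma~\ref{one} or induction gives
\[
 h_{d-2}(m,0)\leq(\chi_{d-2}(m,0)+r-1)^+\leq\chi^+ .
\]
If $d=2$, the second term is $h(\be;m)=(b+r(a-m))^+$. It vanishes for
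$m>a$. For $m\leq a$ it is at most $\chi$ provided that
\[
 b\leq(r-2)c+l+a-m .
\]
This holds for $r\geq4$, because $(r-2)^2\geq r-1$. For $r=3$ it could
fail only if $b=2$ and $c=1$. Then $M=11$, which is not a product of two
integers greater than one. For $r=2$ it fails only if $b=1$, $l=0$ and
$m=a$. This is the stated exception, and there the second term
equals~$1$.
\end{proof}

\subsection{Adding two factors of degree one}
Lemma~\ref{one} leaves open an odd number of points with $|\chi|$ small.
We now treat this case.

\begin{proposition}\label{square}
Let $\bd=(\be,1,1)$, where $\be\neq(1,1,1,1)$ has $s=r-2\geq2$ entries,
and let $M=N(\be)$. Let $n$ be odd, and assume that $\chi:=4M-(s+3)n$
satisfies $|\chi|\leq s-1$. Define the integers
\[
 g:=\frac{s+1-|\chi|}{2}\geq1,\qquad u:=M-n-sg .
\]
Suppose that $u=si+(s-1)j$ with integers $i,j\geq0$, and that $u>0$ if
$\be$ is exceptional. Then $h(\bd;n)=\chi^+$.
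\end{proposition}

\begin{proof}
We have
\[
 4(s-1)(i+j+g)\leq4(M-n)=(s-1)n+\chi\leq(s-1)(n+1).
\]
So $2(i+j+g)\leq n$, and we can write $n=2(i+j+g)+2k+1$ with $k\geq0$.

Give $P=\{00,10,01,11\}$ the corner weight. Apply Lemma~\ref{layers} to
the following $n$ pointed triangles, listed with their multiplicities:
\begin{gather*}
 (k+1)\,(00|10,01),\qquad k\,(11|10,01),\\
 i\,(10|00,01),\qquad g\,(10|11,01),\qquad (i+g)\,(01|11,10),\\
 j\,(10|00,11),\qquad j\,(01|00,11).
\end{gather*}
Those in the first two rows are cells. The last two are admissible with
$\lambda=\pm2(\xi_2-\xi_1)$. The pairs $(a_p,b_p)$ are as follows.
\begin{center}
\begin{tabular}{c|c|c|c}
$p$ & $00$ & $11$ & $10$ and $01$\\
\midrule
$a_p$ & $k+1$ & $k$ & $i+j+g$\\
$b_p$ & $i+2j$ & $i+2j+2g$ & $2k+1+i+g$
\end{tabular}
\end{center}
Formula~\eqref{length} applies to each of them, since $b_p\geq2$ for
$p\neq00$, and $b_{00}\geq1$ if $\be$ is exceptional.

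The length at $10$ and at $01$ is $n+s(i+g)+(s-1)j=M$. The four lengths
add up to $(s+3)n$, so those at $00$ and $11$ have sum $2M-\chi$. Their
difference is $s+1-2g=|\chi|$. Hence they are $M$ and $M-\chi$ in some
order, and $h(\bd;n)\leq\chi^+$.
\end{proof}

\section{The proof of the classification theorem}

We argue by induction on $r$. For $r=1$, a polynomial is singular at
distinct points $x_1,\dots,x_n$ if and only if it is divisible by
$\prod(x-x_i)^2$, so no system is special. Let $r\geq2$. We prove here
that $h=\chi^+$ outside the table, and that $h$ is at most the stated
value in the table. The opposite inequalities are checked in
Section~\ref{special}.

\subsection{At least two degrees equal to one}
Let $\bd=(\be,1,1)$. By Lemma~\ref{one}, applied to the last factor, we
may assume that
\begin{equation}\label{odd}
 n\text{ is odd},\qquad |\chi|\leq r-3,\qquad h\leq r-2 .
\end{equation}
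This excludes $r=2$. For $r=3$ it forces $\be=(n-1)$ and $h\leq1$, which
is the second row of the table.

Let $s=r-2\geq2$. For $\be=(1,1)$ we get $n=3$ and $h\leq2$, which is
the last row. For $\be=(2,2)$ and $\be=(1,1,1,1)$ we get $n=7$ and $n=9$
respectively, and these two systems are treated in Section~\ref{three}.
For $\be=(1,2)$, apply Proposition~\ref{higher} to the factor of degree
two: here $N(1,1,1)=8$ and $c=2$.

We claim that Proposition~\ref{square} applies to every other $\be$.
Recall that each integer $u\geq(s-1)(s-2)$ has the form $si+(s-1)j$ with
$i,j\geq0$: take for $i$ the remainder of $u$ modulo $s-1$. Now
\[
 4u=(s-1)n+\chi-2s(s+1-|\chi|)\geq(s-1)n-2s(s+1).
\]
If $n>6s$, this gives $u>s(s-2)$ and we are done. Otherwise $n\leq6s-1$,
so that $2^s\leq M<3s(s+3)/2$, and hence $s\leq6$. The products $M$ of
$s$ integers greater than one in this range are listed below. The last
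column gives all those which allow~\eqref{odd}, apart from the four
cases just set aside.
\begin{center}
\begin{tabular}{c|l|l}
$s$ & $M$ & $(M,n,u)$\\
\midrule
$2$ & $4,6,8,9,10,12,14$ & $(14,11,1)$\\
$3$ & $8,12,16,18,20,24$ & $(8,5,0)$, $(16,11,2)$, $(20,13,4)$\\
$4$ & $16,24,32,36,40$ & $(36,21,11)$, $(40,23,9)$\\
$5$ & $32,48$ & none\\
$6$ & $64$ & $(64,29,29)$
\end{tabular}
\end{center}
The entry with $u=0$ has $\be=(1,1,1)$, which is not exceptional. In all
the others $u>0$ and $u\geq(s-1)(s-2)$. This proves the claim.

\subsection{At most one degree equal to one}
Write $\bd=(\be,d)$, where $d$ is the smallest degree greater than one.
Then $M=N(\be)\geq2\cdot3^{r-2}$.

Suppose first that $\be$ is not exceptional. Proposition~\ref{higher}
gives the result whenever~\eqref{room} holds. For $r=2$ it holds unless
$M=3$. For $r\geq3$ it holds if $M\geq r(2r-3)$, which leaves
$(r,M)=(3,6),(3,8),(4,18)$, and the first and last of these have $c=2$.
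So two cases remain.
\begin{itemize}
\item $\bd=(2,2)$. The sections singular at $(0,0)$ and
$(\infty,\infty)$ are spanned by $x_1^2,x_1x_2,x_2^2$. Thus
$h(\bd;2)=3=\chi(\bd;2)$, and we conclude by (B) and~(C).
\item $\bd=(1,3,d)$. By Lemma~\ref{one}, applied to the first factor, a
special system would have $n$ odd and $\chi=8(d+1)-4n=0$, which is
impossible.
\end{itemize}

Suppose now that $\be$ is exceptional. Then $\be$ is $(2,2k)$ or
$(2,2,2)$, and $d=2$. Use Lemma~\ref{horace} with $l=0$ and $n=a+b+m$ as
follows.
\begin{center}
\begin{tabular}{l|c|c|c|r}
$\be$ & $a$ & $b$ & $m$ & $\chi(\bd;n)$\\
\midrule
$(2,2k)$, $k\geq1$ odd & $2k$ & $0$ & $(5k+3)/2$ & $3$\\
$(2,2k)$, $k\geq3$ odd & $2k+1$ & $1$ & $(5k+1)/2$ & $-1$\\
$(2,2k)$, $k\geq4$ even & $2k$ & $2$ & $5k/2$ & $1$\\
$(2,2,2)$ & $6$ & $2$ & $8$ & $1$
\end{tabular}
\end{center}
In each row $h(\be;a,b)=\chi^+$ and $h(\be;m)=0$ by induction. Also
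$\chi_1(m,b)=a\geq r-2$, so $h_1(m,b)=a$ by Lemma~\ref{one}. Therefore
$h(\bd;n)=\chi^+$. The other values of $n$ follow from (B) and (C),
including the bound $h((2,2,2);7)\leq1$. Only $\bd=(2,2,4)$ is left, and
for the same reason it is enough to treat $n=11$.

\subsection{Three small systems}\label{three}
The three remaining systems have $\chi=1$. For each we apply
Lemma~\ref{layers} with a non-exceptional $\be$, choosing the simplices
so that the length $(s+1)a_p+b_p$ is $M-1$ at one point of $P$ and $M$
at all the others. This gives $h=1$. (For other tropical proofs of the
last two cases see~\cite{Dr,BD}.)

\smallskip
\emph{Degrees $(1,1,2,2)$ and $n=7$.}
Let $\be=\bff=(1,2)$, so $M=6$, and use the corner weight. Take the cell
$\{12,11,02\}$ once with each apex, together with
\[
 2\,(00|10,01),\qquad(10|01,11),\qquad(01|10,02).
\]
The last two are admissible with $\lambda=\xi_2/3$ and
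$\lambda=(2\xi_1+\xi_2)/4$. The length $3a_p+b_p$ is $5$ at $12$ and $6$
elsewhere.

\smallskip
\emph{Degrees $(1,1,1,1,1,1)$ and $n=9$.}
Let $\be=\bff=(1,1,1)$, so $M=8$, and use the corner weight. Take the
cell $\{111,110,101,011\}$ once with each apex, together with
\[
 2\,(000|100,010,001),\qquad(100|010,001,110),
\]
and the two images of the last simplex under cyclic permutations of the
coordinates. That simplex is admissible with
$\lambda=(3\xi_1+4\xi_2+5\xi_3)/10$. The length $4a_p+b_p$ is $7$ at
$111$ and $8$ elsewhere.

\smallskip
\emph{Degrees $(2,2,4)$ and $n=11$.}
Let $\be=(4)$ and $\bff=(2,2)$, so $M=5$, and let
$\phi=\xi_1^2+\xi_2^2+(\xi_1+\xi_2)^2$. Take
\begin{gather*}
 2\,(00|10,01),\quad(01|00,10),\quad2\,(22|21,12),\quad(12|22,21),\\
 2\,(20|21,11),\quad(10|20,11),\quad(02|01,11),\quad(02|12,11).
\end{gather*}
Each triangle is cut out of $P$ by confining each of
$x=\xi_1,\xi_2,\xi_1+\xi_2$ to two consecutive values $j_x,j_x+1$. It is
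a cell, because $\sum_x(x-j_x)(x-j_x-1)$ differs from $\phi$ by an
affine function, is non-negative on $P$, and vanishes exactly on the
triangle. The length $2a_p+b_p$ is $4$ at $02$ and $5$ elsewhere.

\section{The special systems}\label{special}

It remains to produce the sections required by the table. These examples
are well known; see~\cite{LP} and the references there. A product of two
polynomials is singular at their common zeros, and a space of dimension
$n+1$ contains a non-zero polynomial vanishing at $n$ given points.
\begin{itemize}
\item For $(2,2k)$, take the square of a polynomial of multi-degree
$(1,k)$ through the $2k+1$ points.
\item For $(1,1,2k)$, take the product of two polynomials of
multi-degrees $(1,0,k)$ and $(0,1,k)$, each through the $2k+1$ points.
\item For $(2,2,2)$, take the square of a polynomial of multi-degree
$(1,1,1)$ through the seven points.
\item For $(1,1,1,1)$, use automorphisms of the four factors to move the
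three points onto the diagonal. The independent polynomials
$(x_1-x_2)(x_3-x_4)$ and $(x_1-x_3)(x_2-x_4)$ are singular along it.
\end{itemize}
This completes the proof of Theorem~\ref{main}.\qed

\end{document}
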